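# Deciding Chaos in Higher-Dimensional Digital Chaotic Systems: Coupling-Graph Contraction and a Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing design method for a higher-dimensional digital chaotic system (HDDCS) of dimension $m$ tests each candidate iterative function on a matrix with $4^m$ entries. This article determines when an exponential test can be avoided. For functions built from XOR and NOT, chaos is shown to have exactly three obstructions, which are detected in $O(m^3)$ operations by linear algebra and by contracting a graph on $m$ vertices. With AND or OR, deciding chaos is proved PSPACE-complete, even if every coordinate is one gate applied to two literals. These results classify all finite gate libraries. For arbitrary bitwise functions, a test of cost $O(2.59^m)$ is given, and cost $2^{o(m)}$ is excluded under the Exponential Time Hypothesis. The exact topological mixing time is also obtained, and it does not depend on the precision.

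## I. Introduction

An autonomous map computed in finite precision is eventually periodic, so chaotic maps degrade in digital hardware [1]. One remedy lets an external sequence select the bits to be updated [2]. HDDCS extends this strategy to several variables, and it is chaotic in Devaney's sense when its state transition diagram is strongly connected [3].

Wang, Yu, Guyeux and Wang [4] proved that this condition also gives topological mixing, and they based a design method on it. Their candidates form a set $\mathcal S$ of functions whose coordinates are chains of literals joined by AND, OR and XOR. Each candidate is tested by contracting loops in an adjacency matrix of order $2^m$. Examples are listed up to $m=5$.

Structural criteria are known in special cases when one coordinate is updated at a time. Bahi *et al.* [5] gave a sufficient condition for networks with no feedback cycle of length at least two. The closest result is due to Alcolei, Perrot and Sené [6]. It concerns strongly connected XOR networks containing an induced double cycle of size greater than three. There, every non-fixed state reaches every state that has a predecessor, in quadratically many steps. The same dynamics on undirected graphs is studied as the lit-only $\sigma$-game [7].

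On the complexity side, reachability between two given states is PSPACE-complete for unrestricted Boolean networks [8]. This does not settle strong connectivity, for which every state, including every inconsistent state of a simulating circuit, must reach every other. Gate-library dichotomies are known for fixed points [9] and for synchronous cycles of fixed length [10].

The main result of this article is the following classification.

| Operators applied to literals | Deciding chaos |
|---|---|
| XOR only, with any coupling | $O(m^3)$, by a necessary and sufficient criterion (Theorem 5) |
| Any set containing AND or OR | PSPACE-complete, already with two literals per coordinate (Theorem 6) |

Thus the test of [4] can be replaced by a polynomial one for XOR, and for no other choice of its operators unless P = PSPACE.

Section II gives the mixing time and a faster general test. Section III develops the coupling-graph contraction algorithm. Section IV proves hardness and extends the classification to all gate libraries. Section V concludes.

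## II. Topological Mixing and the State Transition Diagram

### A. Description of $G_F$

Write the $m$ variables of precision $N$ as an $m\times N$ bit array $X$. Write the control sequences as one sequence $w=w^1w^2\cdots$ of such arrays. A bitwise iterative function $F$ applies a map $f:\{0,1\}^m\to\{0,1\}^m$ to each column. With $\sigma$ the left shift, the system is

$$G_F(w,X)=\big(\sigma w,\ (X\wedge\overline{w^1})\vee(F(X)\wedge w^1)\big).$$

The metric of [3], [4] induces the product topology on the phase space $\mathcal E$. A basis is formed by the *cylinders of depth $k$*, which prescribe $X$ and $w^1,\dots,w^k$.

Let $V=\{1,\dots,m\}$. Coordinate $i$ is *unstable* in $x\in\{0,1\}^m$ if $f_i(x)\ne x_i$. To *update* $i$ is to replace $x_i$ by $f_i(x)$. The one-bit diagram $\Gamma(f)$ has a transition $x\to y$ whenever $y$ results from flipping a set, possibly empty, of unstable coordinates of $x$. We call $f$ *chaotic* if $\Gamma(f)$ is strongly connected.

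### B. The exact mixing time

The equivalences below follow the arguments of [3]–[5]. The last assertion sharpens the bound $k+2^{mN}$ of [4].

**Theorem 1.** *Transitivity, Devaney chaos and topological mixing of $G_F$ are each equivalent to strong connectivity of $\Gamma(f)$. In that case, let $D\le 2^m-1$ be the diameter of $\Gamma(f)$. Then $G_F^n(U)=\mathcal E$ for all cylinders $U$ of depth $k$ if and only if $n\ge k+D$.*

*Proof.* The cylinder $U$ determines the states up to time $k$. The columns are controlled independently, and a zero control makes a column wait. Hence, for $n\ge k$, the set $G_F^n(U)$ consists of all $(w,Y)$ such that each column of $Y$ is reachable within $n-k$ steps from the corresponding column at time $k$. This gives the last assertion, and so mixing.

Repeating a control word that begins as in $U$ and returns to the initial state gives a periodic point in $U$. Sensitivity follows from transitivity and dense periodic points [11]. If $\Gamma(f)$ is not strongly connected, two cylinders of depth zero violate transitivity. ∎

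### C. A faster general test

The diagram can have $4^m$ transitions. They need not be listed, by a splitting device similar to the sparse Yates algorithm [12].

**Theorem 2.** *Chaos can be decided with $2^m$ evaluations of $f$ and $O(2.59^m)$ further operations.*

*Proof.* Let $\tau(x)\in\{0,1,*\}^m$ be $x$ with its unstable coordinates replaced by stars. Join each state $x$ to $\tau(x)$. Join each word containing a star to the two words obtained by filling its leftmost star. Generate only the words reachable from states.

This digraph has out-degree at most two, and it is strongly connected exactly when $\Gamma(f)$ is. A generated word with a star among its first $t$ positions lies at depth less than $t$ below some $\tau(x)$. So there are at most $2^{m+t}$ such words, and at most $2^t3^{m-t}$ others.

For $t=\lceil m(1-\log_32)\rceil$, the total is $O(2^{(2-\log_32)m})$, and $2^{2-\log_32}<2.59$. Two graph searches complete the test. ∎

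### D. Two tools

Call $K\subseteq V$ *free* if any two states that agree outside $K$ reach each other by flipping only coordinates of $K$. The next lemma is the induction step used in [5].

**Lemma 1.** *Let $K$ be free and $v\notin K$. If every assignment to the coordinates outside $K$ extends to a state in which $v$ is unstable, then $K\cup\{v\}$ is free.*

*Proof.* Fix the coordinates outside $K\cup\{v\}$. The two subcubes $x_v=0$ and $x_v=1$ are strongly connected, and each has a transition to the other. ∎

The second tool is *elimination* [13]. If $f_v$ does not depend on $x_v$, substituting $f_v$ for $x_v$ gives a system $f'$ on $V\setminus\{v\}$. Identify its states with the states of $f$ in which $v$ is stable. Fixed points then correspond. Every path of $f'$ lifts to $f$, by updating $v$ after each transition.

## III. The Coupling-Graph Contraction Algorithm for Constructing HDDCS

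### A. Affine functions and their coupling graphs

Vectors in this section are over $\mathbb F_2$. For $f(x)=Ax+b$, put

$$M=A+I,\qquad u(x)=Mx+b,\qquad u^*(x)=u(x)+\operatorname{diag}M .$$

Thus $u$ indicates the unstable coordinates. Write $1_T$ for the indicator vector of a set $T$, and let $e_i=1_{\{i\}}$ and $\mathbf 1=1_V$. Flipping $T$ adds $M1_T$ to $u$. In particular,

$$x\to x+e_i\iff u_i(x)=1\iff u_i^*(x+e_i)=1. \tag{1}$$

So single flips, read backwards, obey the same rule with $u^*$ in place of $u$.

The *coupling graph* $H$ on $V$ has an arc $j\to i$ when $i\ne j$ and $M_{ij}=1$. Vertex $i$ is *looped* when $M_{ii}=0$. Loops are not counted as arcs or cycles. *Strong* means strongly connected, and a single vertex is strong.

A *witness* is an induced directed cycle $C$ with $M1_C\ne0$. Equivalently, $C$ contains a looped vertex, or some vertex outside $C$ has an odd number of in-neighbours in $C$. Call $H$ *even* if it has no looped vertex and no witness. Induced subgraphs of an even graph are even.

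An *ear* of $K\subset V$ is a path $q_1\to\dots\to q_s$ outside $K$, with an arc from $K$ to $q_1$ and an arc from $q_s$ to $K$. In a shortest ear, only $q_1$ receives arcs from $K$, only $q_s$ sends arcs to $K$, and no arc skips forward.

**Lemma 2.** *Let $H$ be strong and $v\in V$.*

1. *Every non-fixed state reaches, by single flips, a state with $u_v=1$.*
2. *If $H$ has a witness, every state is reachable from a state with $u^*_v=1$.*

*Proof.* While $v$ is stable, flip an unstable vertex nearest to $v$. The next vertex on a shortest path to $v$ becomes unstable. This proves 1).

By (1), it also proves 2) for states $y$ with $u^*(y)\ne0$. If $u^*(y)=0$, take a witness $C$ and put $x=y+1_C$. For $i\in C$ we have $u_i(x)=M_{ii}+(M_{ii}+1)=1$. Hence $x\to y$, and $u^*(x)=M1_C\neq0$. ∎

### B. Contraction of even graphs

In a graph without looped vertices, define two contractions.

- Two vertices are *twins* if they form a 2-cycle and have the same in-neighbours and out-neighbours elsewhere. A twin contraction deletes one of them.
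- An arc $a\to a'$ is a *series arc* if it is the only arc leaving $a$, the only arc entering $a'$, and $a'\not\to a$. A series contraction merges its ends. This is the elimination of $a'$.

**Lemma 3.** *Let $H$ be strong, with $m\ge2$ and no witness.*

1. *If no arc skips forward along a path $v_0\to\dots\to v_k$, then $v_0,\dots,v_{k-1}$ induce a path.*
2. *Every arc lies on an induced cycle. Consequently $H$ is even.*
3. *If $M1_T$ vanishes on $T$, then $T$ is a disjoint union of induced cycles and $M1_T=0$.*
4. *The vertices of every 2-cycle are twins.*
5. *If $H$ has no 2-cycle, it has a series arc.*

*Proof.* 1) Otherwise take an arc $v_j\to v_i$ with $i<j<k$ and $j-i$ minimal. It closes an induced cycle in which $v_{j+1}$ has exactly one in-neighbour. This is a witness.

2) Given an arc $v_k\to v_0$, take a shortest path $v_0\to\dots\to v_k$. By 1), any chord of the resulting cycle leaves $v_k$. If $v_k\to v_i$ with $i>0$ maximal, then $v_i,\dots,v_k$ is an induced cycle in which $v_0$ has exactly one in-neighbour. So there is no chord. Every vertex now lies on an induced cycle, so none is looped.

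3) Each vertex of $T$ has an in-neighbour in $T$. A nonempty $T$ therefore contains a cycle, and a shortest one, $C$, is induced. Since $M1_C=0$, induction applies to $T\setminus C$.

4) For a 2-cycle $\{a,a'\}$ we have $Me_a=Me_{a'}$, so the out-neighbours agree. Let $c\to a$ with $c\neq a'$, and take an induced cycle $C$ through this arc. It avoids $a'$. By 3), the set $(C\setminus\{a\})\cup\{a'\}$ is a union of cycles. So $c$ has an out-neighbour in it, which can only be $a'$. By symmetry the in-neighbours agree.

5) Choose a maximal proper subset $K$ such that $H[K]$ is strong and $K$ has no one-vertex ear. A single vertex qualifies. Let $Q=\{q_1,\dots,q_s\}$ be a shortest ear, so $s\ge2$. By 1), $Q$ induces a path. If $K\cup Q=V$, then $q_1\to q_2$ is a series arc.

Otherwise, by maximality, $K\cup Q$ has a one-vertex ear $w$. By 2), there are induced cycles $C_0\supsetneq Q$ inside $K\cup Q$ and $C_1\ni w$ inside $K\cup Q\cup\{w\}$. By 3), the symmetric difference $C_0\triangle C_1$ contains an induced cycle $C_2\ni w$. The sets $Q_1=C_1\cap Q$ and $Q_2=C_2\cap Q$ are disjoint. They are nonempty because $w$ is not an ear of $K$.

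Suppose neither $C_1$ nor $C_2$ meets $K$. Then $C_0\triangle C_1\triangle C_2=C_0\setminus(Q_1\cup Q_2)$ is nonempty and acyclic, contradicting 3).

So some $C_t$, $t\in\{1,2\}$, meets $K$. It contains an ear of $K$, whence $|Q_t|\ge s-1$. The other cycle then has exactly one vertex in $Q$. It is not a 2-cycle, so it also meets $K$, which forces $s=2$. Now $\{q_1,q_2\}$, $\{q_1,w\}$ and $\{q_2,w\}$ are all shortest ears. In each of these three pairs, exactly one vertex receives an arc from $K$. This is impossible by parity. ∎

**Theorem 3.** *A strong graph without looped vertices is even if and only if twin and series contractions, performed in any order, reduce it to one vertex.*

*Proof.* Both contractions preserve strong connectivity and create no loop. We check that they preserve the presence and the absence of witnesses.

Twins $a,a'$ have equal rows and equal columns in $M$. Any induced cycle other than $\{a,a'\}$ uses at most one of them, and the two are interchangeable.

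For a series arc $a\to a'$, each cycle contains both ends or neither, and contraction is a bijection on induced cycles. A cycle avoiding the arc contains no in-neighbour of $a'$. All other in-neighbour counts are preserved, with the merged vertex in place of $a$.

Finally, by Lemma 3, an even strong graph with at least two vertices admits a contraction. ∎

### C. Two theorems on strong connectivity

Call $H$ *flexible* if, for every $b$, every non-fixed state reaches every state. A single looped vertex is flexible. So is a 2-cycle without loops: either $u_1\ne u_2$ throughout and the four states form a cycle, or both coordinates are unstable in each non-fixed state.

**Lemma 4.** *Let $H$ be strong with a witness. Suppose $V=K\cup Q$, where $H[K]$ is flexible and $Q=\{q_1,\dots,q_s\}$ is an ear in which only $q_s$ sends arcs to $K$. Put $\lambda(x_K)=\sum_{j\in K}M_{q_1j}x_j$. If $\lambda$ takes both values on every nonempty set of the form $\{x_K:M_{KK}x_K\ne c\}$, then $H$ is flexible.*

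*Proof.* On a slice $x_{q_s}=\epsilon$, the vector $u_K$ depends only on $x_K$. Let $L_\epsilon$ be the set of states of this slice with $u_K\ne0$, and suppose it is nonempty. A *$t$-block* is a subset of $L_\epsilon$ obtained by prescribing $x_{q_t},\dots,x_{q_s}$.

On each $t$-block, $u_{q_t}$ takes both values. For $t=1$ this is the hypothesis on $\lambda$. For $t>1$, change $x_{q_{t-1}}$.

The states of a 1-block reach each other because $H[K]$ is flexible. A $(t+1)$-block consists of two $t$-blocks, joined in both directions by flips of $q_t$. By induction, the states of the $s$-block $L_\epsilon$ reach each other. By flexibility of $H[K]$, they reach their whole slice. Also, $L_\epsilon$ contains a state with $u^*_{q_s}=1$, which is entered from the other slice.

Hence every state of $L=L_0\cup L_1$ reaches all of every slice that meets $L$. If $M_{KK}\ne0$, both slices meet $L$. If $M_{KK}=0$, then $u^*_K=u_K$, and every state is reachable from $L$ by Lemma 2(2). Every non-fixed state reaches $L$ by Lemma 2(1). ∎

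**Theorem 4.** *Every strong graph that is not even is flexible.*

*Proof.* Use induction on $m$. The case $m=1$ is a looped vertex. For $m\ge2$, Lemma 3(2) provides a witness $C$.

*Case 1: some proper induced subgraph $H[K]$ is strong and not even.* Take $K$ maximal and let $Q$ be a shortest ear. Then $K\cup Q=V$, and $H[K]$ is flexible by induction.

If $|K|=1$, then $M_{KK}=0$ and the condition on $\lambda$ holds. If $|K|\ge2$, then $M_{KK}$ has no zero row or column. Rank one would make it the all-ones matrix, whose graph is even. So its rank is at least two, and $M_{KK}x_K=c$ holds for at most a quarter of the vectors. Since $\lambda\ne0$, the condition holds again. Apply Lemma 4.

*Case 2: there is no such subgraph.* Then no vertex is looped. Take $q_1\notin C$ with an odd number of in-neighbours in $C$. Take a shortest path from $q_1$ to $C$, and let $Q=\{q_1,\dots,q_s\}$ be its part outside $C$. Then $V=C\cup Q$, and in $Q$ only $q_s$ sends arcs to $C$.

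If $|C|=2$, then $\lambda$ is one of the two coordinates of $C$, and Lemma 4 applies with $K=C$.

If $|C|\ge3$, choose $v\in C$ with $q_s\not\to v$ if possible, and arbitrarily otherwise. Eliminating $v$ gives

$$M'_{ij}=M_{ij}+M_{iv}M_{vj}.$$

Only the columns of $q_s$ and of the predecessor of $v$ on $C$ can change. The set $C'=C\setminus\{v\}$ is an induced cycle of the new graph, and $M'1_{C'}$ is the restriction of $M1_C$. Thus $C'$ is a witness and sends an arc to $q_1$.

The path $Q$ survives. An arc from $q_s$ to $C'$ also survives: either the column of $q_s$ is unchanged, or $q_s$ pointed to all of $C$ and keeps its arc to the predecessor of $v$. The new graph is therefore strong, and it is flexible by induction.

Every non-fixed state reaches a non-fixed state with $v$ stable. Indeed, updating $v$ works unless $u=Me_v$. In that case, flip the successor $v^+$ of $v$ on $C$ and then $v$, which gives $u=Me_{v^+}\ne0$.

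By lifting paths, every state with $v$ stable is now reachable. These are the states with $u^*_v=1$, so Lemma 2(2) finishes the proof. ∎

Even graphs need one more lemma.

**Lemma 5.** *Let $H$ be strong, with $m\geq2$, no looped vertex and no 2-cycle. Suppose $H$ is not a cycle, and let $v\in V$. Every non-fixed state reaches, by single flips, a state in which $v$ and some other vertex are unstable.*

*Proof.* Make a vertex of out-degree at least two unstable, and flip it if it is the only unstable one. This gives at least two unstable vertices. Among the states with this property reachable by single flips, choose $x$ and an unstable vertex $a$ that minimize the distance from $a$ to $v$.

Suppose $a\ne v$, and let $a'$ follow $a$ on a shortest path to $v$. By minimality, $a'$ is stable in $x$ and is the only unstable vertex after $a$ is flipped. Thus $u(x)+Me_a=e_{a'}$.

Let $c$ be another unstable vertex of $x$. Then $a\to c$, so $c\not\to a$. Flip $c$. Since $a$ stays unstable, minimality gives $c\not\to a'$. Now flip $a$. The result has $u=e_{a'}+Me_c$, so both $a'$ and $c$ are unstable. This contradicts minimality. ∎

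Call $f$ a *ring* if $V$ has a partition into $k\ge4$ nonempty classes $V_t$, $t\in\mathbb Z_k$, with constants $\beta_t$ such that

$$u_i=y_{t-1}+y_t+\beta_t\quad(i\in V_t),\qquad\text{where } y_t=\sum_{j\in V_t}x_j. \tag{2}$$

A *source component* is a strong component of $H$ that receives no arc from outside.

**Theorem 5.** *An affine function is chaotic if and only if its restriction to every source component is chaotic. If $H$ is strong, $f$ is chaotic if and only if none of the following holds:*

- **(O1)** *$b\in\operatorname{Im}M$;*
- **(O2)** *$f$ is a ring;*
- **(O3)** *$H$ is even and $b+\mathbf 1\in\operatorname{Im}M$.*

*Proof.* Paths of $\Gamma(f)$ project to paths of each source component. Conversely, if all source components are chaotic, their union is free. Lemma 1 adds any vertex with an in-neighbour in the current free set, so $V$ is free. Assume from now on that $H$ is strong.

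*Necessity.* Under (O1) there is a fixed point.

Under (O2), let $\rho_t$ be the common value of $u$ on $V_t$. A transition changes $y_t$ for $t$ in some subset $J$ of the support of $\rho$. It replaces $\rho$ by $\rho+1_J+1_{J+1}$, so the Hamming weight of $\rho$ never increases. But every vector of parity $\sum_t\beta_t$ occurs as $\rho$, and these vectors do not all have the same weight.

Under (O3), the set $\{u=\mathbf 1\}$ is nonempty and proper. Suppose that flipping $T$ leads from $x$ into this set. Then $M1_T$ vanishes on $T$, so $M1_T=0$ by Lemma 3(3), and $u(x)=\mathbf 1$. Thus the set cannot be entered from outside. (For $m=1$, (O3) implies (O1).)

*Sufficiency.* If $H$ is not even, apply Theorem 4. For even $H$, it suffices to prove the following claim by induction on $m$.

> If $f$ has no fixed point and is not a ring, then every state reaches every state $z$ with $u(z)\ne\mathbf 1$.

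The case $m=1$ is vacuous.

*1) $H$ has a 2-cycle.* Its vertices $a,a'$ are twins, so $u_a+u_{a'}$ is constant. If this constant is 1, the set $\{a,a'\}$ is free, and Lemma 1 makes $V$ free.

If it is 0, let $\pi$ replace the pair $(x_a,x_{a'})$ by its sum. Deleting row and column $a'$ of $M$, and entry $a'$ of $b$, gives a system with $u'(\pi x)=u_{V\setminus\{a'\}}(x)$. It satisfies the hypotheses of the claim.

From any state, first reach a state $x$ in which $a$, and hence $a'$, is unstable. Both $x$ and $x+e_a+e_{a'}$ are then reachable. A path from $\pi x$ to $\pi z$ lifts from each of them. The two lifts end at the two preimages of $\pi z$, one of which is $z$.

*2) $H$ is a cycle of length at least three.* Its length is three, since $f$ is not a ring. As there is no fixed point, the number of unstable vertices is always odd. The six states with one unstable vertex form a cycle, and the other two states lead into it.

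*3) All other cases.* By Lemma 3(5), $H$ has a series arc. We show that it can be chosen so that its contraction is not a ring.

Suppose one choice gives a ring. The contracted graph is not a cycle, and all its 2-cycles contain the merged vertex. So the class of that vertex, say $V_1$, has two elements, and all other classes are singletons. The arc from $V_2$ to $V_3$ is a series arc of $H$, and it lies on no triangle because $k\ge4$. Contracting this arc instead gives a graph that has no 2-cycle and is not a cycle. This is not a ring.

Let $a\to a'$ be the chosen arc, and eliminate $a'$. By induction and lifting, every state reaches every state in which $a'$ and some other vertex are stable. Here $u^*=u+\mathbf 1$. Lemma 5, applied backwards through (1), shows that $z$ is reachable from such a state. ∎

### D. Coupling-graph contraction algorithm

Find the source components of $H$, and treat each as follows.

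1. Reject if $Mx=b$ is solvable.
2. Group equal rows of $(M\mid b)$. Reject if the groups form a ring (2).
3. Accept the component if it has a looped vertex, or if $Mx=b+\mathbf 1$ is unsolvable.
4. Otherwise contract repeatedly. If there is a 2-cycle, contract it when its vertices are twins, and stop when they are not. If there is no 2-cycle, contract a series arc, or stop when there is none.
5. Reject if one vertex remains. Otherwise accept the component.

By Lemma 3 and Theorems 3 and 5, $f$ is chaotic exactly when every source component is accepted. Steps 1–3 take $O(m^3)$ operations. There are fewer than $m$ contractions, and each takes $O(m^2)$. The total is $O(m^3)$, for every precision $N$.

**Example.** Consider

$$f(x)=(x_4+x_5,\ \ x_1,\ \ x_2+x_5,\ \ x_3,\ \ x_2+x_4)+b.$$

It is not a ring. Contracting $1\to2$ and $3\to4$ leaves three mutual twins, so $H$ is even. The left kernel of $M$ is spanned by $1_{\{1,2,5\}}$ and $1_{\{3,4,5\}}$.

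The pair $(b_1+b_2+b_5,\ b_3+b_4+b_5)$ therefore gives (O1) when it equals $(0,0)$, and (O3) when it equals $(1,1)$. The system is chaotic exactly when $b_1+b_2+b_3+b_4=1$. In particular, (O3) cannot be dropped.

### E. Constructing iterative functions without search

For a prescribed strong graph that is not even, the chaotic choices of $b$ are exactly the $2^m-2^{\operatorname{rank}M}$ vectors outside $\operatorname{Im}M$. Such a system can also be used as the core of a nonlinear design.

**Corollary 1.** *Let $A$ have a strong coupling graph on $K\subseteq V$ that is not even, and let $c^{\mathsf T}(A+I)=0$. Put*

$$f_K=Ax_K+b(x_{V\setminus K}),\qquad f_v=x_{p(v)}+h_v(x)\quad(v\notin K).$$

*Here $b$ is any function with $c^{\mathsf T}b\equiv1$, each $h_v$ is any function independent of $x_{p(v)}$, and iterating $p$ leads from every $v\notin K$ into $K$. Then $f$ is chaotic.*

*Proof.* For every value of $x_{V\setminus K}$, the core has no fixed point. So $K$ is free by Theorem 4. Lemma 1 adds each $v$ after $p(v)$. ∎

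## IV. Complexity of Deciding Chaos for Nonlinear Functions

### A. An orbit problem

Given circuits $g:\{0,1\}^n\to\{0,1\}^n$ and $h:\{0,1\}^n\to\{0,1\}$, call $(g,h)$ *positive* if every forward orbit of $g$ contains a point with $h=1$.

Deciding positivity is PSPACE-hard. To see this, encode the configurations of a deterministic polynomial-space machine by $\ell$ bits, and append an $\ell$-bit counter. Let $g$ advance the machine and the counter, restoring the initial configuration on overflow. Let $h$ detect acceptance. Every orbit passes through the initial configuration with counter zero, so the pair is positive exactly when the machine accepts.

### B. A sequential network that recovers from every state

We simulate $g$ by a network $\varphi$ of two-input gates. Its latches and acknowledgement wires follow standard handshake-circuit design [14]. The additional property needed here is recovery from arbitrary states.

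Write $g$ and $h$ as one circuit of gates $Z:=X\wedge Y$, where $X,Y$ are literals, possibly equal, and every output is a gate. Form two lists of instructions. List 1 evaluates the gates in topological order. List 2 copies the outputs of $g$ to the input registers. Each register is written by exactly one instruction.

An instruction $Z:=X\wedge Y$ with start signal $p$ becomes a block of ten variables, with the following local functions:

$$
\begin{aligned}
a&\leftarrow p\wedge X, & e&\leftarrow p\wedge\overline X, & s&\leftarrow a\wedge Y, & c&\leftarrow a\wedge\overline Y, & r&\leftarrow e\vee c,\\
Z&\leftarrow s\vee Z', & Z'&\leftarrow Z\wedge\overline r, & s'&\leftarrow s\wedge Z', & r'&\leftarrow r\wedge\overline Z, & o&\leftarrow s'\vee r'.
\end{aligned}
$$

The eight variables other than $Z,Z'$ are *wires*. The output $o$ of each block is the start signal of the next block in its list. List $j$ has first start signal $p_j$ and last output $o_j$. Four variables control the two lists:

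$$t\leftarrow o_1\vee t',\qquad t'\leftarrow t\wedge\overline{o_2},\qquad p_1\leftarrow\overline{t'}\wedge\overline{o_2},\qquad p_2\leftarrow t\wedge\overline{o_1}.$$

A *rest state* has all wires and control variables equal to 0, and $Z=Z'$ in every block. Its *content* is the vector of input registers. Let $\alpha$ be the wire $s$ of the block that computes $h$.

**Lemma 6.**

1. *From a rest state with content $z$, exactly one variable is unstable at each step, until a rest state with content $g(z)$ is reached. During this period, $\alpha$ rises if and only if $h(z)=1$.*
2. *Every state reaches a rest state by single updates.*

*Proof.* 1) Suppose a block has zero wires and $Z=Z'$, and its start signal rises. Its variables then become unstable one at a time, in this order:

| Inputs | Order of flips |
|---|---|
| $X=Y=1$ | $a,\ s,\ [Z,\ Z'],\ s',\ o$ |
| $X=1,\ Y=0$ | $a,\ c,\ r,\ [Z',\ Z],\ r',\ o$ |
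| $X=0$ | $e,\ r,\ [Z',\ Z],\ r',\ o$ |

The bracketed flips occur only if the register must change. Afterwards $Z=Z'=X\wedge Y$. When the start signal falls, the same wires fall in the same order, and the register keeps its value.

A block that reads $Z$ lies later in the same list or in the other list. When $Z$ changes, that block has zero start signal and zero wires, so it remains stable. The complete forced sequence is

$$p_1\!\uparrow\cdots o_1\!\uparrow,\ t\!\uparrow,\ t'\!\uparrow,\ p_1\!\downarrow\cdots o_1\!\downarrow,\qquad
p_2\!\uparrow\cdots o_2\!\uparrow,\ t'\!\downarrow,\ t\!\downarrow,\ p_2\!\downarrow\cdots o_2\!\downarrow. \tag{3}$$

It executes both lists, which proves 1).

2) To *sweep* a block, update $a,e,s,c,r,Z,Z',Z,s',r',o$ in this order. If $p=0$, then $s=r=0$ and all wires become 0. If $p=1$, exactly one of $s,r$ becomes 1, and so does its acknowledgement $s'$ or $r'$. In both cases the sweep ends with $Z=Z'$ and $o=p$. Sweeping the blocks of list $j$ in order therefore gives $o_j=p_j$.

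If $p_1=1$, sweep list 1 and update $t,t',p_1$. This gives $t'=\overline{o_2}$ and $p_1=0$. Next, if $p_2=1$, sweep list 2 and update $t',t,p_2$. This gives $t=o_1$ and $p_2=0$.

Now sweep both lists and update $t$. All wires are 0 and $t=t'$. If $t=0$, this is a rest state. If $t=1$, the second half of (3) leads to one. ∎

### C. PSPACE-completeness

**Theorem 6.** *Deciding chaos is PSPACE-complete for functions in $\mathcal S$. This holds even if every coordinate is the AND of two literals, and likewise if every coordinate is the OR of two literals.*

*Proof.* A path between two states can be guessed in polynomial space. Savitch's theorem, applied to all pairs of states, gives membership in PSPACE.

For hardness, replace each variable $v$ of $\varphi$ by four variables $v^0,v^1,v^2,v^3$, and add one variable $\omega$. Let $x^3$ be the vector of all the $v^3$. Define $f$ by

$$v^0\leftarrow\varphi_v(x^3),\quad v^1\leftarrow v^0\vee\omega,\quad v^2\leftarrow v^1\wedge\overline\omega,\quad v^3\leftarrow v^2\wedge\overline\omega,\quad \omega\leftarrow\alpha^2\wedge\overline\omega. \tag{4}$$

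The dimension is linear in the size of the circuit. We claim that $f$ is chaotic exactly when $(g,h)$ is positive.

*Suppose $h$ vanishes on the orbit of some $z$.* Start with $\omega=0$ and four identical copies of a rest state with content $z$. While $\omega=\alpha^2=0$, each forced flip of $v$ in $\varphi$ becomes four forced flips of $v^0,v^1,v^2,v^3$. By Lemma 6(1), $\alpha^2$ never rises. So no state with $\omega=1$ is reachable, and $f$ is not chaotic.

*Suppose $(g,h)$ is positive.* An arbitrary state reaches an arbitrary target $y$ in four stages.

1. If $\omega=1$, update it to 0. Updating $v^0,v^1,v^2,v^3$ in order now performs the update $\varphi_v$ on $x^3$. By Lemma 6, we can bring $x^3$ to a rest state and continue until $\alpha$ rises. Then $\alpha^2=1$, so $\omega$ can be flipped at will.
2. Set $\omega=1$ and update every $v^1$ to 1. Set $\omega=0$ and update every $v^2$ to 1.
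3. Keep all the $v^2$ at 1. The rule for $\omega$ is now negation. List the remaining variables in the order $\omega$, all $v^3$, all $v^0$, all $v^1$. Each rule after the first is a nonconstant function of earlier variables, so this subsystem is strongly connected by Lemma 1. Move to its state with $\omega=1$ that agrees with $y$ on all $v^0,v^1,v^3$.
4. Update each $v^2$ whose target value is 0. It becomes 0 because $\omega=1$. Finally, update $\omega$ if its target value is 0.

This proves the claim.

Every rule in (4) is an AND or an OR of literals of two distinct variables. Complementing the variables defined by an OR gives an isomorphic diagram in which every rule is an AND. Complementing all variables then turns every rule into an OR. ∎

The connecting paths above use only single updates. So hardness also holds for the one-coordinate chaotic iterations of [5].

**Corollary 2.**

1. *Under the Exponential Time Hypothesis, chaos cannot be decided in time $2^{o(m)}$, even with two literals per coordinate.*
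2. *For some $\gamma>0$ and infinitely many $m$, such a chaotic function has $D\ge2^{\gamma m}$.*

*Proof.* Let $g$ add 1 modulo $2^n$, which takes $O(n)$ gates.

If $h$ is a 3-CNF formula with $r$ clauses, then $m=O(n+r)$, and $f$ is chaotic exactly when $h$ is satisfiable. The hypothesis excludes time $2^{o(n+r)}$ for this problem [15].

If $h$ accepts only $2^n-1$, then $f$ is chaotic and $m=O(n)$. From content 0, the trajectory is forced for $2^n-1$ periods with $\omega=0$. Hence $D\ge2^n-1$. ∎

Thus the exponential dependence on $m$ is necessary in Theorem 1, and conditionally necessary in Theorem 2.

### D. Arbitrary gate libraries

**Theorem 7.** *Fix a finite set $\mathcal B$ of Boolean gates, and let the coordinates of $f$ be given by formulas over $\mathcal B$.*

1. *If all gates preserve 0, or all preserve 1, or all are monotone, then $f$ is never chaotic.*
2. *If all gates are affine, chaos is decidable in polynomial time.*
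3. *In every other case, deciding chaos is PSPACE-complete.*

*Proof.* In case 1), $f$ has a fixed point. In case 2), evaluate $f$ at $0,e_1,\dots,e_m$ to obtain $A$ and $b$, and apply Section III-D.

In case 3), membership follows as in Theorem 6. By Post's classification [16], a library outside the first two cases generates every self-dual function. In particular, it generates negation and ternary majority.

Take the AND form of (4) and add a variable $\zeta\leftarrow\omega$. Replace each rule $\ell\wedge\ell'$ by $\operatorname{maj}(\ell,\ell',\zeta)$. The slice $\zeta=0$ carries the old diagram. Complementing all coordinates is an automorphism that exchanges the two slices.

If $(g,h)$ is positive, both slices are strongly connected. They are joined in both directions, since $\zeta$ can flip whenever $\zeta\ne\omega$. If $(g,h)$ is not positive, the trajectory with $\omega=\zeta=0$ remains forced. ∎

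## V. Conclusion

Chaos of an affine HDDCS is decided by two linear systems, a ring test and a contraction of the coupling graph. This reduces the cost of the design test from $4^m$ to $O(m^3)$ for that class, and it supplies cores for nonlinear designs. Every other finite gate library either produces no chaos or makes the decision PSPACE-complete. For the hard libraries, the general test now costs $O(2.59^m)$. The best base of this exponential, and the largest mixing time of an affine system, are left open.
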